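\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\roi}{\mathcal O_K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title{Ergodic Properties of $k$-Free Integers\\ via Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a number field and let $k\ge2$. Cellarosi and Vinogradov [\emph{J. Mod. Dyn.} 7 (2013), 461--488] proved that the $k$-free integers of $K$ are generic for an ergodic subshift with pure point spectrum, isomorphic to an action by translations on $\prod_\fp\roi/\fp^k$. We give a short, self-contained proof. All the counting is done by one inequality, obtained by division with remainder, and the isomorphism follows from the ergodicity of the translations. The proof uses no geometry of numbers, no ergodic theorem, and no classification of actions by their spectra.
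\end{abstract}

\section{Introduction}

How random can a sequence be when it is defined by a simple arithmetical rule? The signs of the M\"obius function $\mu$ are expected to behave like coin tosses \cite{Sarnak}, but its zeros are very orderly. Mirsky \cite{Mirsky} showed that every finite pattern in $\{\mu^2(n)\}_{n\ge1}$ has a frequency, and Cellarosi and Sinai \cite{CS} showed that the stationary process with these frequencies is isomorphic to a rotation of a compact abelian group. Cellarosi and Vinogradov \cite{CV} extended this to $k$-free integers in number fields. The purpose of this paper is to give a simpler proof of their theorem.

Fix a number field $K$ of degree $d$ with ring of integers $\roi$, and an integer $k\ge2$. The set of \emph{$k$-free integers} is
\[
\mathcal F_k=\roi\smallsetminus\bigcup_\fp\fp^k,
\]
where $\fp$ runs over the nonzero prime ideals. Its indicator $\mu^{(k)}$ is a point of $X=\{0,1\}^{\roi}$, on which $\roi$ acts by $(b\cdot w)(a)=w(a+b)$. As in \cite{CV}, an invariant Borel probability measure on $X$ is called an \emph{$\roi$-subshift}. Choose a group isomorphism $\iota\colon\Z^d\to\roi$, let $\|\cdot\|$ be the $L^1$ norm in the resulting coordinates, and put $B_x=\{a\in\roi\colon\|a\|\le x\}$. A point $z\in X$ is \emph{generic} for a subshift $\Pi$ if, for every finite $A\subseteq\roi$,
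\begin{equation}\label{eq:generic}
\lim_{x\to\infty}\frac1{\#B_x}\sum_{a\in B_x}\prod_{c\in A}z(a+c)=\Pi([A]),
\qquad [A]=\{w\in X\colon w=1\text{ on }A\}.
\end{equation}

\begin{theorem}[Main Theorem of \cite{CV}, first version]\label{thm:first}
\leavevmode
\begin{itemize}
\item[(i)] The sequence $\mu^{(k)}$ is generic for exactly one $\roi$-subshift $\Pi$, and $\Pi$ is ergodic with pure point spectrum.
\item[(ii)] The action $\roi\curvearrowright(X,\Pi)$ is isomorphic to a $\Z^d$-action by translations on a compact abelian group with its Haar measure.
\end{itemize}
\end{theorem}

The full version, Theorem \ref{thm:second}, also identifies the group and the spectrum.

The proof in \cite{CV} computes the correlations by M\"obius inversion, builds eigenfunctions from them, and ends with theorems of Rokhlin and Mackey. For $K=\Q$, El Abdalaoui, Lema\'nczyk, and de la Rue \cite{ALR} found a more direct route. They code the orbits of a rotation by binary sequences, prove genericity by truncating the sieve, and invert the coding by looking for the residue classes that a sequence misses. We follow this plan, and all three ideas are theirs. Their results were extended to number fields by Ara\'ujo, Dymek, and Ku\l aga-Przymus \cite[Theorem A]{ADK}, and to more general sieves by Ara\'ujo \cite{Araujo}. Another route is the general theory of weak model sets \cite{BHS,KR1,KR2}, which takes the density of $\mathcal F_k$ as an input. Our proof has three steps, and the savings are in the first and the third.

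First, we find the frequencies of patterns in $\mathcal F_k$. The difficulty in a number field is to count the points of an ideal in $B_x$ uniformly in the ideal. In \cite{ADK} this is done with a lattice point theorem of Widmer, Minkowski's second theorem, and bounds for the successive minima of ideals. The shortest treatment we know is that of Gundlach and Kl\"uners \cite[Lemmas 3.4 and 3.5]{GK}. It combines a counting lemma of Schmidt, Minkowski's second theorem, and a bound for the first minimum that comes from the field norm. We replace all of these by Lemma \ref{lem:count}, whose proof consists in dividing by an arbitrary nonzero element of the ideal. This one lemma gives both the main term and the bound for the large primes.

Second, we diagonalize the translations of $\G=\prod_\fp\roi/\fp^k$. This step is standard, and gives the spectrum and ergodicity together.

Third, we invert the coding. In \cite[Section 3]{ALR} this is done by determining, for each modulus, the invariant $\sigma$-algebra of the corresponding power of the rotation, and then estimating conditional probabilities. We need only the ergodicity of the whole action, which has just been proved. A related use of ergodicity, to recover the window of a weak model set, appears in \cite{KR2}.

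As in \cite{CV}, the Main Theorem has the following consequence.

\begin{corollary}\label{cor:entropy}
The action $\roi\curvearrowright(X,\Pi)$ has zero entropy and is not weakly mixing.
\end{corollary}

The results are all known, and our contribution is the proof. We do not pursue the error term for the correlations obtained in \cite[Section 4]{CV}, which is not part of the Main Theorem.

Section \ref{sec:example} shows the two main ideas in an example, and Section \ref{sec:background} lists the textbook facts that we use. The three steps occupy Sections \ref{sec:patterns}, \ref{sec:group}, and \ref{sec:subshift}.

\section{An Example: Square-Free Integers in $\Z[\sqrt{-5}]$}\label{sec:example}

Let $\omega=\sqrt{-5}$, $\roi=\Z[\omega]$, $k=2$, and $\|u+v\omega\|=|u|+|v|$. An ideal $\fa$ that contains $b\ne0$ also contains $b\omega$, and $\|b\omega\|\le5\|b\|$. Subtracting a multiple of $b$ moves any integer into the parallelogram spanned by $b$ and $b\omega$. So every class modulo $\fa$ has a representative of length at most $6\|b\|$. The ring is not Euclidean, but this does not matter: we only need a remainder that is not much longer than the divisor. Arbitrary subgroups lack this property, as $\Z+n\omega\Z$ shows for large $n$.

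Now take $\fp=(2,1+\omega)$, so that $\fp^2=(2)$. The classes modulo $\fp^2$ are those of $0$, $1$, $\omega$, and $1+\omega$. The set $\mathcal F_2$ misses the first. It meets the other three, because $1$, $\omega$, and $1+\omega$ have the square-free norms $1$, $5$, and $6$. Hence a translate $\mathcal F_2-a$ misses only the class of $-a$, and so reveals $a$ modulo $\fp^2$. In Section \ref{sec:subshift} we recover almost every point of $\G$ in the same way.

\section{Background}\label{sec:background}

\subsection{Integers and Ideals}

We refer to \cite[Chapter I]{Neukirch} for the following facts. The norm $N(\fa)=\#\roi/\fa$ of a nonzero ideal is finite and multiplicative. If $\fd$ is a square-free ideal, that is, a product of distinct prime ideals, the Chinese Remainder Theorem gives
\begin{equation}\label{eq:crt}
\roi/\fd^k\cong\prod_{\fp\mid\fd}\roi/\fp^k.
\end{equation}
At most $d$ prime ideals lie over a rational prime $p$, and each has norm at least $p$. Therefore
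\begin{equation}\label{eq:zeta}
\sum_\fp\frac1{N(\fp^k)}<\infty
\qquad\text{and}\qquad
\frac1{\zeta_K(k)}=\prod_\fp\left(1-\frac1{N(\fp^k)}\right)>0.
\end{equation}

Let $e_1,\dots,e_d$ be the image under $\iota$ of the standard basis. It is also a basis of $K$ over $\Q$, so $\|\cdot\|$ extends to $K$. We have $\#B_x\sim\kappa x^d$ as $x\to\infty$, where $\kappa>0$ is the volume of the unit $L^1$ ball in $\R^d$. The \emph{density} of $S\subseteq\roi$ is the limit of $\#(S\cap B_x)/\#B_x$, when it exists.

\subsection{Actions with Pure Point Spectrum}

Let $\roi$ act on a probability space, preserving the measure. The action is \emph{ergodic} if every invariant set has measure $0$ or $1$. A nonzero $f\in L^2$ is an \emph{eigenfunction}, with eigenvalue the character $\chi$ of $(\roi,+)$, if $f(a\cdot w)=\chi(a)f(w)$ almost everywhere for each $a$. Eigenfunctions with different eigenvalues are orthogonal. The action has \emph{pure point spectrum} $\Lambda$ if $L^2$ has an orthonormal basis of eigenfunctions whose set of eigenvalues is $\Lambda$.

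An \emph{isomorphism} of two actions is an equivariant, measure-preserving bijection between invariant Borel sets of full measure that is Borel in both directions. It preserves ergodicity and pure point spectrum, with the same eigenvalues. Actions of $\roi$ and of $\Z^d$ are identified through $\iota$.

\section{Frequencies of Patterns of $k$-Free Integers}\label{sec:patterns}

For a finite set $A\subseteq\roi$, let $D(\fp^k\mid A)$ be the number of classes modulo $\fp^k$ that meet $A$.

\begin{prop}\label{prop:patterns}
The set $S=\{a\in\roi\colon a+A\subseteq\mathcal F_k\}$ has density
\begin{equation}\label{eq:product}
\prod_\fp\left(1-\frac{D(\fp^k\mid A)}{N(\fp^k)}\right).
\end{equation}
\end{prop}

We need one lemma. It combines two classical devices: the rounding used to divide Gaussian integers, and the tiling used in the Gauss circle problem. Put $C=\sum_{i,j}\|e_ie_j\|$.

\begin{lemma}\label{lem:count}
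Let $b$ be a nonzero element of an ideal $\fa$, and let $E$ be a class modulo $\fa$. Then, for every $x\ge0$,
\begin{equation}\label{eq:count}
\#B_{x-C\|b\|}\le N(\fa)\,\#(E\cap B_x)\le\#B_{x+C\|b\|}.
\end{equation}
\end{lemma}

\begin{proof}
Given $a\in\roi$, write $a/b=q+\sum_it_ie_i$ with $q\in\roi$ and $0\le t_i<1$. The remainder $a-bq=\sum_it_ibe_i$ is congruent to $a$ modulo $\fa$, and its length is at most $\sum_i\|be_i\|\le C\|b\|$. So $B_{C\|b\|}$ contains a complete system $R$ of residues modulo $\fa$. Every integer is uniquely the sum of an element of $E$ and an element of $R$. Hence $(E\cap B_x)+R$ has $N(\fa)\,\#(E\cap B_x)$ elements, and by the triangle inequality it contains $B_{x-C\|b\|}$ and is contained in $B_{x+C\|b\|}$.
\end{proof}

We use the lemma in two ways. Fixing $b$ and letting $x\to\infty$, we see that every class modulo a nonzero ideal $\fa$ has density $1/N(\fa)$. Taking $E=\fa$ and $b\in B_x$, we get
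\begin{equation}\label{eq:uniform}
\#\{b\in\fa\cap B_x\colon b\ne0\}\le\frac{\#B_{(C+1)x}}{N(\fa)}.
\end{equation}
This holds for every nonzero ideal and every $x\ge0$, because the left side vanishes when there is no $b$ to take.

\begin{proof}[Proof of Proposition \ref{prop:patterns}]
Let $S_y\supseteq S$ be the set of $a$ such that $a+A$ avoids $\fp^k$ whenever $N(\fp)\le y$. By \eqref{eq:crt}, it consists of $\prod_{N(\fp)\le y}\bigl(N(\fp^k)-D(\fp^k\mid A)\bigr)$ classes modulo $\prod_{N(\fp)\le y}\fp^k$. So its density is the part of the product \eqref{eq:product} with $N(\fp)\le y$.

Let $x$ be so large that $A\subseteq B_x$. If $a\in(S_y\smallsetminus S)\cap B_x$, then $a+c\in\fp^k\cap B_{2x}$ for some $c\in A$ and some $\fp$ with $N(\fp)>y$. Counting the case $a+c=0$ separately, we find from \eqref{eq:uniform} that
\[
\#\bigl((S_y\smallsetminus S)\cap B_x\bigr)\le\#A\,\Biggl(1+\#B_{2(C+1)x}\sum_{N(\fp)>y}\frac1{N(\fp^k)}\Biggr).
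\]
After division by $\#B_x$, the right side tends to $\#A\,(2C+2)^d\sum_{N(\fp)>y}1/N(\fp^k)$ as $x\to\infty$. By \eqref{eq:zeta} this tends to $0$ as $y\to\infty$, while the density of $S_y$ tends to \eqref{eq:product}.
\end{proof}

\section{The Group $\Lambda$ and the Translations of $\G$}\label{sec:group}

Let $m$ be the Haar probability measure on the compact abelian group
\[
\G=\prod_\fp\roi/\fp^k.
\]
Under $m$ the coordinates $g_\fp$ are independent and uniformly distributed. The group $\roi$ acts on $\G$ by $g\mapsto g+a=(g_\fp+a)_\fp$, and so $\Z^d$ acts by $g\mapsto g+\iota(v)$. Write $\fa^\perp$ for the group of the $N(\fa)$ characters of $\roi$ that are trivial on a nonzero ideal $\fa$, and set
\[
\Lambda=\bigcup_{\fd\text{ square-free}}(\fd^k)^\perp.
\]

\begin{prop}\label{prop:spectrum}
The action $\roi\curvearrowright(\G,m)$ is ergodic and has pure point spectrum $\Lambda$.
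\end{prop}

\begin{proof}
Let $\chi\in(\fd^k)^\perp$ and $g\in\G$. By \eqref{eq:crt} there is an integer $a$, unique modulo $\fd^k$, that reduces to $g_\fp$ for all $\fp\mid\fd$. Put $\xi_\chi(g)=\chi(a)$. Replacing $\fd$ by a square-free multiple does not change this value, so $\xi_\chi$ depends only on $\chi$. We have $|\xi_\chi|=1$ and $\xi_\chi(g+b)=\chi(b)\xi_\chi(g)$, so the $\xi_\chi$ are orthonormal eigenfunctions.

By counting dimensions, those with $\chi\in(\fd^k)^\perp$ span all functions of $(g_\fp)_{\fp\mid\fd}$. Functions of finitely many coordinates are dense in $L^2(\G,m)$, so $\{\xi_\chi\}_{\chi\in\Lambda}$ is a basis. An invariant function in $L^2$ is orthogonal to every $\xi_\chi$ with $\chi\ne1$, and hence is constant.
\end{proof}

\section{The Subshift $\roi\curvearrowright(X,\Pi)$}\label{sec:subshift}

The closed set $W=\{g\in\G\colon g_\fp\ne0\text{ for all }\fp\}$ has positive measure by \eqref{eq:zeta}. Following \cite{ALR}, define the Borel map
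\[
\varphi\colon\G\to X,\qquad\varphi(g)(a)=\mathbf 1_W(g+a),
\]
and let $\Pi$ be the image of $m$ under $\varphi$. Since $\varphi(g+b)=b\cdot\varphi(g)$, the measure $\Pi$ is an $\roi$-subshift. It does not depend on $\iota$.

\begin{theorem}[Main Theorem of \cite{CV}, second version]\label{thm:second}
\leavevmode
\begin{itemize}
\item[(i)] The measure $\Pi$ is the only $\roi$-subshift for which $\mu^{(k)}$ is generic.\footnote{The formula for $\Pi([A])$ in Section 7 of the arXiv version of \cite{CV} has an extra factor $\zeta_K(k)$. We use the normalization forced by \eqref{eq:generic}.} It is ergodic and has pure point spectrum $\Lambda$.
\item[(ii)] The map $\varphi$ is an isomorphism from $\Z^d\curvearrowright(\G,m)$ to $\roi\curvearrowright(X,\Pi)$.
\end{itemize}
\end{theorem}

The remaining ingredient is a way to read $g$ from $\varphi(g)$. Say that $w\in X$ \emph{misses} a residue class if $w$ vanishes on all of it.

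\begin{prop}\label{prop:miss}
There is an invariant Borel set $\G_0\subseteq\G$ of full measure such that, for every $g\in\G_0$ and every $\fp$, the sequence $\varphi(g)$ misses exactly one class modulo $\fp^k$, namely $-g_\fp$.
\end{prop}

\begin{proof}
The class $-g_\fp$ is missed by the definition of $W$. For each nonzero $s\in\roi/\fp^k$, the set $W_{\fp,s}=\{g\in W\colon g_\fp=s\}$ has measure $m(W)/(N(\fp^k)-1)>0$. By ergodicity the invariant set $W_{\fp,s}+\roi$ has full measure, and so does the countable intersection
\[
\G_0=\bigcap_\fp\bigcap_{s\ne0}(W_{\fp,s}+\roi).
\]
If $g\in\G_0$ and $s\ne0$, then $g+a\in W_{\fp,s}$ for some $a\in\roi$. This $a$ lies in the class $s-g_\fp$ and satisfies $\varphi(g)(a)=1$, so that class is not missed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $A\subseteq\roi$ be finite. We have $\varphi(g)\in[A]$ exactly when each $g_\fp$ avoids the $D(\fp^k\mid A)$ classes that meet $-A$. By independence, $\Pi([A])$ is the product \eqref{eq:product}. So Proposition \ref{prop:patterns} says that $\mu^{(k)}$ is generic for $\Pi$. The sets $[A]$ are closed under finite intersections and generate the Borel $\sigma$-algebra, so their measures determine a probability measure. This gives uniqueness.

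Define $\psi\colon X\to\G$ by $\psi(w)_\fp=-s$ if $w$ misses exactly one class $s$ modulo $\fp^k$, and $\psi(w)_\fp=0$ otherwise. Missing a given class is a closed condition, so $\psi$ is Borel. By Proposition \ref{prop:miss}, $\psi(\varphi(g))=g$ for $g\in\G_0$. Hence $\varphi$ maps $\G_0$ bijectively, with inverse $\psi$, onto the invariant set
\[
\varphi(\G_0)=\{w\in X\colon\psi(w)\in\G_0,\ \varphi(\psi(w))=w\},
\]
which is Borel and has full $\Pi$-measure. Since $\varphi$ is equivariant and carries $m$ to $\Pi$, this proves (ii). The rest of (i) now follows from Proposition \ref{prop:spectrum}.
\end{proof}

Theorem \ref{thm:first} is contained in Theorem \ref{thm:second}. For Corollary \ref{cor:entropy} we may work on $\G$. The nonconstant eigenfunctions $\xi_\chi$ rule out weak mixing. The partition of $\G$ by finitely many coordinates is preserved by every translation, so the action has zero entropy relative to it. These partitions increase to the Borel $\sigma$-algebra, so the action has zero entropy.

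\begin{remark}
We used only that the ideals $\fp^k$ are nonzero, proper, and pairwise coprime, and that the reciprocals of their norms have a finite sum. The proof therefore applies to any family $\mathfrak B$ of ideals with these properties, with $\G=\prod_{\fb\in\mathfrak B}\roi/\fb$ and with finite products of distinct members of $\mathfrak B$ in place of the ideals $\fd^k$. The $L^1$ norm may also be replaced by any norm on $K\otimes_\Q\R$, which changes only $C$ and $\kappa$. This recovers \cite[Theorem A]{ADK} as well.
\end{remark}

\end{document}
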